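\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{The theorems of Hal\'asz and Wirsing in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\begin{abstract}
A multiplicative function of $n$ is a product of factors that each depend on one of the prime powers in $n$. We allow each factor to depend on $d$ of them, so that there is no longer an Euler product. When the factors lie in the convex hull of the $q$th roots of unity, we prove an inequality of Hal\'asz type and a Lipschitz estimate, for every $d$. We show that the mean value exists whenever the factors lie in a polygon inscribed in the unit circle, and that this condition is essentially necessary. We also prove an inverse theorem for functions with non-zero mean value. The proofs view a random integer as a random vertex of a cube of integers of comparable size.
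\end{abstract}

\maketitle

\section{Introduction}

Write $a\,\|\,n$ if $a\mid n$ and $(a,n/a)=1$, and let $\omega(a)$ be the number of distinct primes dividing $a$. We say that $f:\N\to\C$ has \emph{degree at most $d$}, with \emph{coefficients} $c(a)$, if
\[
f(n)=\prod_{\substack{a\,\|\,n\\ 1\le\omega(a)\le d}}c(a).
\]
For such a function put
\[
S(x):=\sum_{n\le x}f(n)\qquad\text{and}\qquad F_x(s):=\sum_{p\mid n\,\Rightarrow\,p\le x}\frac{f(n)}{n^s}.
\]

The functions of degree at most $1$ are the multiplicative functions. If these are regarded as linear phases in the prime factorisation of $n$, then the functions of higher degree are the polynomial phases. Degree $2$ already includes $(-1)^{E(n)}$, where $E(n)$ counts the edges spanned by the prime factors of $n$ in an arbitrary graph on the primes. It also includes the Jacobi symbol $\big(\frac{A(n)}{B(n)}\big)$ for any multiplicative $A,B:\N\to\N$ with $B$ odd, and functions that are twisted multiplicative in the manner of Gauss sums. For $d\ge2$ the series $F_x(s)$ does not in general factor. Our purpose is to show that the main mean value theorems of multiplicative number theory nevertheless hold in every degree.

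Let $\mu_q$ be the group of $q$th roots of unity and let $\Pi_q$ be its convex hull, so that $\Pi_2=[-1,1]$. By a \emph{polygon} we mean the convex hull of any finite subset of the unit circle.

\begin{thm}
For all $d\ge1$ and $q\ge2$ there is $\kappa=\kappa(d,q)>0$ with the following property. Let $f$ have degree at most $d$ and coefficients in $\Pi_q$, let $x\ge3$, and put $L(x):=\max_{|t|\le1}|F_x(1+it)|$. Then
\begin{equation}\label{halasz}
|S(x)|\ll x\Big(\frac{1+L(x)}{\log x}\Big)^{\kappa},
\end{equation}
and for $1\le z\le x$ we have
\begin{equation}\label{lipschitz}
\Big|\frac{S(x)}{x}-\frac{S(x/z)}{x/z}\Big|\ll\Big(\frac{\log 2z}{\log x}\Big)^{\kappa}.
\end{equation}
The implied constants depend only on $d$ and $q$.
\end{thm}

\begin{thm}
If $f$ has finite degree and its coefficients lie in a polygon, then both of the following limits exist, and
\begin{equation}\label{wirsing}
\lim_{x\to\infty}\frac{S(x)}{x}=\lim_{x\to\infty}F_x(1)\prod_{p\le x}\Big(1-\frac1p\Big).
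\end{equation}
Conversely, let $\mathcal S$ be a closed subset of the unit disc that contains $1$, is closed under conjugation, and lies in no polygon. Then some function of degree at most $2$ with coefficients in $\mathcal S$ has no mean value.
\end{thm}

For example, take any hypergraph on the primes with edges of bounded size. The integers whose prime factors span a number of edges in a given residue class then have a natural density.

In degree $1$, a non-zero mean value forces $f$ to be close to a periodic function. The counterpart in higher degree is the following dichotomy.

\begin{thm}
Let $d,q\ge2$, and let $f$ have degree at most $d$ and coefficients in $\mu_q$. Let $\mathcal F$ be the set of functions of degree at most $d-1$ with coefficients in $\Pi_q$. Then either $f\overline g$ has mean value zero for every $g\in\mathcal F$, or for every $\delta>0$ there is a finite linear combination $G$ of members of $\mathcal F$ such that $|f-G|^2$ has mean value at most $\delta$.
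\end{thm}

When $d=1$, the existence of the mean value is the theorem of Wirsing~\cite{Wi}, which settled a conjecture of Erd\H os and Wintner, as extended to complex values by Hal\'asz~\cite{Ha}. In that case \eqref{halasz} is known in a sharp form, due to Montgomery~\cite{Mo} and reproved by Granville, Harper and Soundararajan~\cite{GHS1,GHS2}. The estimate \eqref{lipschitz} for $d=1$ goes back to Elliott~\cite{El}, and was refined by Granville and Soundararajan~\cite{GS}. Our results add nothing in degree $1$, and we do not determine the best exponent $\kappa$.

For $d\ge2$ we know of no earlier form of Theorems 1 and 3, and only of special cases of Theorem 2. The case of coefficients $0$ and $1$ is essentially contained in a theorem of Erd\H os, Hall and Tenenbaum~\cite[Theorem 3]{EHT} on sets of multiples. Polynomial phases in the number of prime factors were treated by Bergelson and Richter~\cite{BR}. See also Charamaras, Koutsogiannis and Tsinas~\cite{CKT} for the related subject of multiple ergodic averages of multiplicative actions. Theorem 3 is an arithmetic analogue of the theorems of Green and Tao~\cite{GT}, Kaufman and Lovett~\cite{KL}, and Gowers and Karam~\cite{GK}, that biased polynomials over finite fields have low rank.

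\vspace{12pt}
The argument of \cite{GHS1} writes $S(x)$ as a triple convolution, so that the integrand in Perron's formula splits into three factors. No such splitting is available here. Instead, starting from a typical integer near $x$, we choose about $\log\log x$ of its prime factors and give each a random partner of similar size. Exchanging any subset of these primes for their partners produces a cube of integers, whose vertices all have the same distribution. On this cube $f$ is a polynomial phase modulo $q$, while $n^{it}$ is a linear phase with generic real coefficients. An estimate of Bourgain from circuit complexity says that two such phases have exponentially small correlation. This confines Perron's integral to a single major arc around $t=0$, and gives Theorem 1. For Theorem 2 we also need a convergence theorem for polynomials on an infinite cube.

The idea of exchanging factors of nearly equal size appears in \cite{BR}, and the route to Wirsing's theorem through the slow variation of $S(x)/x$ is due to Hildebrand~\cite{Hi}. We use the prime number theorem, with its classical error term, freely.

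\section{Some lemmas concerning polynomials on cubes}

Fix $q\ge2$ and write $e(\theta)=e^{2\pi i\theta}$. For a finite set $I$, let $\mathcal C_d(I)$ be the set of functions on $\{0,1\}^I$ of the form
\[
g(\eps)=\prod_{A\subset I,\ |A|\le d}c_A^{\,\eps_A},\qquad c_A\in\mu_q,\quad \eps_A:=\prod_{i\in A}\eps_i .
\]
Any product of $\mu_q$-valued functions that each depend on at most $d$ variables has this form. In particular the class is preserved by the translations $\eps\mapsto\eps\oplus h$, where $\oplus$ is addition modulo $2$. A \emph{restriction} of $g$ to $J\subset I$ is a function obtained by fixing the variables outside $J$. All restrictions to $J$ have the same coefficients in degree $d$. Hence, for $d\ge1$,
\begin{equation}\label{restr}
\parbox{0.8\textwidth}{the quotient of two restrictions of $g$ to $J$, and the product of $q$ such restrictions, lie in $\mathcal C_{d-1}(J)$.}
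\end{equation}

The first lemma is a version of the argument of Bourgain~\cite{Bo} and of Green, Roy and Straubing~\cite{GRS}. Let $\ell\ge1$, and let $P$ be a real multilinear polynomial on $\{0,1\}^I$ of degree at most $\ell$. Let $\beta_J(P)$ be the supremum of $|\E_\eps e(P'(\eps))|$ over all such polynomials $P'$ on $\{0,1\}^J$ whose coefficients of degree $\ell$ agree with those of $P$.

\begin{lem}
Put $Q=q^d$ and $\rho=2^{-(q-1)d}$, and let $J$ contain each element of $I$ independently with probability $\rho$. For all $g\in\mathcal C_d(I)$ we have
$|\E_\eps\, g(\eps)e(P(\eps))|^Q\le\E_J\,\beta_J(QP)$. In particular,
\begin{equation}\label{bourgain}
\Big|\E_\eps\, g(\eps)\,e\Big(\sum_{i\in I}\alpha_i\eps_i\Big)\Big|^Q\le\prod_{i\in I}\big(1-\rho+\rho|\cos\pi Q\alpha_i|\big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma 1]
We induct on $d$, the case $d=0$ being trivial. Write the $q$th power of the average as $\E\prod_{j\le q}g(\eps^{(j)})e(P(\eps^{(j)}))$, with independent $\eps^{(j)}$. The set $I'$ of coordinates where all the $\eps^{(j)}$ agree contains each $i$ independently with probability $2^{1-q}$. Condition on $I'$ and on all the values outside it. The common value on $I'$ is then uniform. By \eqref{restr} the product is $g'e(P')$, where $g'\in\mathcal C_{d-1}(I')$ and $P'$ agrees with $qP$ in degree $\ell$. Raise to the power $q^{d-1}$, and apply Jensen's inequality and the inductive hypothesis. Taking $\ell=1$ gives \eqref{bourgain}.
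\end{proof}

\begin{lem}
Fix $d$, $\ell\ge 1$ and a finite set $D\subset\R/\Z$ whose non-zero elements are irrational. Suppose that the coefficients of $P$ of degree $\ell$ lie in $D$ modulo $1$, and are non-zero modulo $1$ on $m$ pairwise disjoint $\ell$-element sets. Then $\E_\eps\, g(\eps)e(P(\eps))\to0$ as $m\to\infty$, uniformly in $I$, $P$ and $g\in\mathcal C_d(I)$.
\end{lem}

\begin{proof}[Proof of Lemma 2]
With probability $1-o(1)$, the set $J$ in Lemma 1 contains at least $\rho^\ell m/2$ of the disjoint sets. So, replacing $D$ by $QD$, we may assume that $g=1$.

Label the disjoint sets $\{(i,1),\dots,(i,\ell)\}$, and let $\gamma(i_1,\dots,i_\ell)\in D$ be the coefficient of $\{(i_1,1),\dots,(i_\ell,\ell)\}$. By Ramsey's theorem we may pass to a set of indices $i$, of size tending to infinity, on which $\gamma$ depends only on the pattern of equalities and inequalities among $i_1,\dots,i_\ell$. The pattern with all indices equal has $\gamma\neq0$. Among the patterns with $\gamma\neq0$, choose one with the largest number $t$ of distinct indices, and let $\alpha$ be its coefficient. It divides $\{1,\dots,\ell\}$ into classes $C_1,\dots,C_t$, listed in increasing order of the index.

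Choose sets of indices $J_1<\dots<J_t$, put $I_s=J_k\times\{s\}$ for $s\in C_k$, and fix the variables outside $I_1\cup\dots\cup I_\ell$. Apply the Cauchy--Schwarz inequality once for each $I_s$. This removes every monomial that misses some $I_s$, and gives
\[
|\E_\eps e(P(\eps))|^{2^\ell}\le\E\, e\Big(\sum_{(i_s,s)\in I_s}\gamma(i_1,\dots,i_\ell)\,z_{i_1,1}\cdots z_{i_\ell,\ell}\Big),
\]
where the $z_{i,s}$ are independent, each a difference of two independent uniform bits. Every tuple in this sum either has the chosen pattern, or has more than $t$ distinct indices and so contributes nothing. The right side is therefore $\E\, e(\alpha W_1\cdots W_t)$, where the $W_k=\sum_{i\in J_k}\prod_{s\in C_k}z_{i,s}$ are independent lazy simple random walks. Since $\alpha$ is irrational, this tends to $\PP(W_1\cdots W_{t-1}=0)$ as $|J_t|\to\infty$. That probability is as small as we wish once $J_1,\dots,J_{t-1}$ are large.
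\end{proof}

Next we need a local correction identity. It is of a kind found by Bafna, Srinivasan and Sudan~\cite{BSS}, and extended to all moduli in \cite{ABPSS}.

\begin{lem}
There are an integer $m=m(d,q)$ and jointly distributed random points $y_1,\dots,y_m$, each uniform on $\{0,1\}^I$, such that $g(\eps)=\prod_{j\le m}g(\eps\oplus y_j)$ for all $g\in\mathcal C_d(I)$ and all $\eps$.
\end{lem}

\begin{proof}[Proof of Lemma 3]
Put $k=q\,d!$ and colour the elements of $I$ independently and uniformly with the colours $1,\dots,2k$. For each $k$-element set $Y\subset\{1,\dots,k+d\}$, let $y_Y$ be the indicator of the coordinates with colour in $Y$. Each $y_Y$ is uniform. By translation it is enough to prove the identity at $\eps=0$.

Suppose that $A$ carries exactly $j\le d$ colours. The number of $Y$ with $(y_Y)_A=1$ is zero if one of these colours exceeds $k+d$, and otherwise it is
\[
\binom{k+d-j}{d}\equiv\binom{d-j}{d}\pmod q.
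\]
So this number is $1$ modulo $q$ if $A$ is empty, and $0$ modulo $q$ if not. Hence $\prod_Yg(y_Y)=c_\emptyset=g(0)$.
\end{proof}

Finally let $V$ be the set of finitely supported sequences in $\{0,1\}^\N$, and define the class $\mathcal C_d$ of functions on $V$ by the same formula as before. Call a bounded function $g$ on $V$ \emph{almost convergent} if the averages
\[
A_Ng(h):=\E_{\eps\in\{0,1\}^N}\,g(\eps\oplus h)
\]
tend to a constant as $N\to\infty$, uniformly for $h\in V$. These functions form a vector space that is closed under uniform limits. The proof of the next lemma combines Lemma 3 with an observation of Bogdanov and Viola~\cite{BV}, that a biased polynomial can be recovered from its derivatives.

\begin{lem}
Every $g\in\mathcal C_d$ is almost convergent.
\end{lem}

\begin{proof}[Proof of Lemma 4]
We induct on $d$, the case $d=0$ being trivial. The set $\mathcal C_{d-1}$ is compact under pointwise convergence. Let $\mathcal K$ be the set of averages of its members with respect to probability measures. Then $\mathcal K$ is compact and convex, and is closed under products, translations and the fixing of variables. By the inductive hypothesis and dominated convergence, its members are almost convergent.

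If $A_Ng\to0$ uniformly then we are done. Otherwise there are $\delta>0$, integers $N_j\to\infty$, and points $h_j$ supported beyond $N_j$, with $|A_{N_j}g(h_j)|\ge\delta$. After passing to a subsequence, the functions $\eps\mapsto g(\eps_{\le N_j}\oplus h_j)$ converge weakly in $L^2(\{0,1\}^\N)$ to a function $\Phi$, with $|\Phi|\le1$ and $|\E\Phi|\ge\delta$. Put $\Phi_N=\E(\Phi\mid\eps_{\le N})$. This is a limit of averages of restrictions of $g$ to $\{1,\dots,N\}$, so \eqref{restr} shows that
\[
G_N(\eps):=g(\eps_{\le N})\overline{\Phi_N(\eps_{\le N})}\in\mathcal K.
\]

Let $\eta>0$. We have $\PP(|\Phi_w|\ge\delta/2)\ge\delta/2$ for every $w$, and $\E|\Phi-\Phi_w|\to0$. So there are $w$ and $a\in\{0,1\}^w$ for which $\lambda:=\overline{\Phi_w(a)}$ satisfies
\[
|\lambda|\ge\delta/2,\qquad \E\big(|\overline\Phi-\lambda|\ \big|\ \eps_{\le w}=a\big)\le\eta .
\]
Use a superscript $a$ to indicate that the first $w$ variables have been set equal to $a$. For all $N>w$ we then have $\E_{\eps\in\{0,1\}^N}|\lambda g^a(\eps)-G_N^a(\eps)|\le\eta$. Lemma 3 turns this into a pointwise bound: for \emph{every} $\eps\in\{0,1\}^N$,
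\[
\Big|\lambda^mg^a(\eps)-\E_y\prod_{j\le m}G_N^a(\eps\oplus y_j)\Big|\le m\eta .
\]
The average over $y$ lies in $\mathcal K$. Letting $N\to\infty$ and using compactness, we obtain $G\in\mathcal K$, independent of the first $w$ variables, with $|\lambda^mg^a-G|\le m\eta$ on all of $V$. Therefore $g$ is uniformly within $m\eta(2/\delta)^m$ of
\[
\lambda^{-m}\sum_{b\in\{0,1\}^w}\mathbf 1_{\eps_{\le w}=b}\;g^b\,\overline{g^a}\,G .
\]
Each $g^b\overline{g^a}G$ lies in $\mathcal K$, by \eqref{restr}, and is independent of the first $w$ variables. So this sum is almost convergent. Since $\eta$ was arbitrary, so is $g$.
\end{proof}

\section{Proof of Theorem 1: the combinatorial part}

Call an integer \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if they all exceed $y$. We use the model of Kubilius. Let $X_p$ be independent random variables with $\PP(X_p=p^j)=(1-1/p)p^{-j}$ for $j\ge0$, and put
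\[
\xi_y:=\prod_{p\le y}X_p,\qquad Z_y:=\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\asymp\log y .
\]
Then $\PP(\xi_y=n)=1/(nZ_y)$ for $y$-smooth $n$, and $F_y(1+it)=Z_y\,\E f(\xi_y)\xi_y^{-it}$.

Two observations will be used repeatedly. First, suppose that the coefficients of $f$ lie in the convex hull of a finite set. Replace each $c(a)$, independently, by a random element of that set with mean $c(a)$. This expresses $f$ as an average of functions of the same degree with coefficients in the finite set. We refer to this as \emph{randomising} the coefficients.

Second, let $\mathcal P_1,\dots,\mathcal P_K$ be disjoint sets of primes. Suppose that $a_k$ and $b_k$ are composed of primes from $\mathcal P_k$, and that $r$ has no prime factor in any $\mathcal P_k$. If $f$ has degree at most $d$ and coefficients in $\mu_q$, then
\begin{equation}\label{cube}
\eps\longmapsto f\Big(r\prod_{k\le K}a_k^{1-\eps_k}b_k^{\eps_k}\Big)\quad\text{lies in }\mathcal C_d(\{1,\dots,K\}).
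\end{equation}
To see this, group the factors $c(a)$ according to which of the sets $\mathcal P_k$ contain a prime factor of $a$.

\vspace{12pt}
Fix a Schwartz function $\phi$ whose transform $\widehat\phi(t)=\int\phi(v)e^{-itv}dv$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\phi_H(v)=\phi(v/H)/H$ and $\psi_H=\phi_{H/2}-\phi_H$, so that
\begin{equation}\label{fourier}
\psi_H(v)=\frac1{2\pi H}\int_{1/2\le|\tau|\le2}\widehat{\psi_1}(\tau)e^{i\tau v/H}\,d\tau .
\end{equation}
Below, $\kappa_0,\kappa_1,\kappa_2$ are positive constants depending only on $d$ and $q$. In this section we show that, for $f$ as in Theorem 1, $u\ge2$ and $u^{-2}\le H\le u$,
\begin{equation}\label{minor}
T(u,H):=\sum_{n\ge1}\frac{f(n)}n\,\psi_H(u-\log n)\ll\Big(\frac{1+H}u\Big)^{\kappa_1}.
\end{equation}

By randomising, we may assume that the coefficients lie in $\mu_q$. Trivially $T(u,H)\ll1+1/H$ for all real $u$, so we may also assume that $R:=u/(1+H)$ is large.

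Let $v_0$ be an integer multiple of $H$ in $[uR^{-1/2},2uR^{-1/2}]$, and note that $v_0\ge\sqrt u$. Let $K$ be the largest integer with $2^K\le R^{1/4}$. Define
\[
\mathcal P_k=\{p:2^{k-1}v_0<\log p\le2^kv_0\}\quad(1\le k\le K),\qquad \log y=2^Kv_0\le2uR^{-1/4}.
\]
Divide each $\mathcal P_k$ into \emph{cells} $jH<\log p\le(j+1)H$. Factor $\xi_y=a_0a_1\cdots a_K$, where $a_k$ is the part composed of primes in $\mathcal P_k$ for $k\ge1$. If $a_k$ is prime, let $b_k$ be a random prime $p$ from the same cell, chosen with probability proportional to $1/p$. Otherwise let $b_k=a_k$. We make these choices independently for different $k$. Since $b_k$ has the same distribution as $a_k$, every vertex
\[
m_\eps:=a_0\prod_{k\le K}a_k^{1-\eps_k}b_k^{\eps_k}
\]
has the same distribution as $\xi_y$. Consequently
\begin{equation}\label{decomp}
T(u,H)=Z_y\sum_{r\ y\text{-rough}}\frac{\E\,U_r}{r},\qquad U_r:=\frac1{2^K}\sum_{\eps}f(rm_\eps)\,\psi_H(u-\log rm_\eps).
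\end{equation}

The term $r=1$ is the contribution of the $y$-smooth numbers to $T(u,H)$. Those with $\log n\le u/2$ contribute $\ll H/u\le1/R$, by the decay of $\psi_H$. By Rankin's trick, the others contribute
\[
\ll\frac{\log y}H\exp\Big(-\frac u{2\log y}\Big)\ll R^3\exp(-R^{1/4}/4).
\]
Both bounds are acceptable.

For the remaining terms put $h_k=\log(b_k/a_k)$. These variables are independent, and $|h_k|\le H$. As $R\to\infty$, the probability that $a_k$ is prime tends to $\frac12\log2$. We have $H\ge u^{-2}$, $v_0\ge\sqrt u$ and $H/v_0\le R^{-1/2}$, so by the prime number theorem $\log p$ is asymptotically uniform in every cell. Thus, given that $a_k$ is prime, $h_k/H$ is asymptotically the difference of two independent uniform variables on $[0,1]$. It follows that $\E|\cos(Q\tau h_k/2H)|$ is bounded away from $1$, uniformly for $1/2\le|\tau|\le2$. By \eqref{cube}, \eqref{fourier} and \eqref{bourgain},
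\[
|U_r|\ll\frac BH,\qquad B:=\int_{1/2\le|\tau|\le2}\prod_{k\le K}\Big(1-\rho+\rho\Big|\cos\frac{Q\tau h_k}{2H}\Big|\Big)^{1/Q}d\tau .
\]
The quantity $B$ does not depend on $r$, and independence and Jensen's inequality give $\E B\ll e^{-\kappa_0K}$.

On the other hand $|\log m_\eps-\log\xi_y|\le KH$. Writing $\Delta_r=|u-\log r\xi_y|/H$, we therefore have $U_r\ll H^{-1}\max(1,\Delta_r-K)^{-4}$. The geometric mean of our two bounds is
\[
U_r\ll B^{1/2}H^{-1}\max(1,\Delta_r-K)^{-2}.
\]
A $y$-rough number $r>1$ exceeds $y$, and $Hy\ge e\sqrt y$. So an upper bound sieve gives, for every real $v$,
\[
Z_y\sum_{\substack{r>1\ y\text{-rough}\\ v<\log r\le v+H}}\frac1r\ll H .
\]
Hence the terms $r>1$ in \eqref{decomp} contribute $\ll K\,\E B^{1/2}\ll Ke^{-\kappa_0K/2}$. Since $K\asymp\log R$, this proves \eqref{minor}.

\section{Proof of Theorem 1: the analytic part}

Put $s(u)=e^{-u}S(e^u)$ for real $u$, so that $|s|\le1$. We first show that $s$ is close to its smoothing on any scale that is small compared with $u$:
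\begin{equation}\label{major}
s(u)=(s*\phi_H)(u)+O\big((H/u)^{\kappa_2}\big)\qquad(1\le H\le u).
\end{equation}
We may assume that $u\ge4$ and $H\le u/2$. For $1/u\le H'\le H$ we have
\[
(s*\psi_{H'})(u)=\int_0^\infty e^{-v}\,T(u-v,H')\,dv\ll\Big(\frac{1+H'}u\Big)^{\kappa_1},
\]
using \eqref{minor} for $v\le u/2$ and the trivial bound for $v>u/2$. Sum this over $H'=H,H/2,H/4,\dots$ for as long as $H'\ge1/u$. The sum telescopes, and so for some $H_0<1/u$,
\[
(s*\phi_{H_0})(u)-(s*\phi_H)(u)\ll(H/u)^{\kappa_1}+u^{-\kappa_1}\log u .
\]
Since $s(u)-s(u')\ll|u-u'|+e^{-u}$, we also have $s(u)=(s*\phi_{H_0})(u)+O(1/u)$. This proves \eqref{major}.

Now let $u=\log x$. To prove \eqref{lipschitz} we may assume that $\lambda:=\log2z\le u/4$. The derivative of $s*\phi_H$ is $O(1/H)$, so \eqref{major} gives
\[
s(u)-s(u-\log z)\ll\lambda/H+(H/u)^{\kappa_2}\qquad(1\le H\le u/2).
\]
We take $H=\sqrt{\lambda u}$.

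To prove \eqref{halasz}, set $c(p^j)=0$ for all $p>x$ and $j\ge1$. This is allowed because $0\in\Pi_q$, and it changes neither $S(x)$ nor $F_x$. Now $s$ is integrable with Fourier transform $F_x(1+it)/(1+it)$, and \eqref{major} becomes
\begin{equation}\label{perron}
S(x)=\frac1{2\pi}\int_{-1/H}^{1/H}F_x(1+it)\frac{x^{1+it}}{1+it}\,\widehat\phi(Ht)\,dt+O\Big(x\Big(\frac H{\log x}\Big)^{\kappa_2}\Big).
\end{equation}
The integral is $O(xL(x)/H)$. We may assume that $\eta:=(1+L(x))/\log x\le1$, and the choice $H=\sqrt\eta\,\log x$ completes the proof. \qed

\begin{remark}
The bound \eqref{halasz} is false for arbitrary coefficients of modulus $1$, because in degree $2$ the frequency $t$ can depend on $n$. Fix $w$, put $g(n)=\sum_{p\mid n,\,p\le w}2^{-p}$, and take $f(n)=(n/x)^{ig(n)}$. Then $S(x)/x\to\E(1+ig(\xi_w))^{-1}$, which has real part at least $1/2$. For each $|t|\le1$, all but at most one of the values of $g$ contribute $O_w(1)$ to $F_x(1+it)$. Hence $L(x)\le Z_x/Z_w+O_w(1)$, and $L(x)/\log x$ can be made arbitrarily small.
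\end{remark}

\begin{remark}
Roots of unity are also needed in \eqref{lipschitz}. Let $|\zeta|=1$, with $\zeta$ not a root of unity, and suppose that \eqref{lipschitz} held with some $0<\kappa<1$ for degree $2$ and coefficients in $\{0,1,\zeta\}$. Let $b=\prod_{p'\le w}p'$. For each $p>w$ choose $c(p'p)\in\{1,\zeta\}$ so that $\prod_{p'\le w}c(p'p)$ is as close as possible to $p^i$, and let all other coefficients be $1$. Restrict $f$ to the numbers $bm$ with $m$ being $w$-rough. By inclusion and exclusion this restriction satisfies \eqref{lipschitz}, with a constant depending on $w$. Taking $z=2$, we find that its Dirichlet series at $1+\sigma+i$ is $\ll_w\sigma^{\kappa-1}$ as $\sigma\to0^+$. But for large $w$ the Euler product shows that this series is $\gg_w\sigma^{\kappa/2-1}$.
\end{remark}

\section{Proof of Theorem 2: regular polygons}

Call a bounded function $f$ \emph{good} if $S(x)/x$ and $\E f(\xi_x)$ converge to the same limit, which is the assertion \eqref{wirsing}. Here we prove that every function of finite degree with coefficients in $\Pi_q$ is good. By randomising and dominated convergence, we may assume that the coefficients lie in $\mu_q$.

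Factor $n=n_wn^{(w)}$ into its $w$-smooth and $w$-rough parts, and put
\[
\mathcal A_wf(n):=\sum_a\PP(\xi_w=a)\,f(an^{(w)}).
\]
We claim that there is a constant $M$ such that
\begin{equation}\label{mixing}
\eta_w:=\sup_{x\ge w}\E\,|\mathcal A_wf(\xi_x)-M|\longrightarrow0\qquad(w\to\infty).
\end{equation}

To prove this, write $X_p=Y_p^{\eps_p}$, where all the $Y_p$ and $\eps_p$ are independent, the $\eps_p$ are uniform bits, and
\[
\PP(Y_p=1)=1-2/p,\qquad\PP(Y_p=p^j)=2(1-1/p)p^{-j}\quad(j\ge1).
\]
For each fixed $Y=(Y_p)$, the function $\eps\mapsto f(\prod_pY_p^{\eps_p})$ lies in $\mathcal C_d$. By Lemma 4, its average over $(\eps_p)_{p\le w}$ is within $r_w(Y)$ of a number $M(Y)$, whatever the other bits are, where $r_w(Y)\le2$ and $r_w(Y)\to0$. Averaging also over $(Y_p)_{p\le w}$, we obtain
\[
\E\,\big|\mathcal A_wf(\xi_x)-\E\big(M(Y)\mid(Y_p)_{p>w}\big)\big|\le\E\,r_w(Y)\longrightarrow0,
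\]
uniformly for $x\ge w$. By reverse martingale convergence and Kolmogorov's zero--one law, the conditional expectation tends in $L^1$ to $M:=\E M(Y)$. This proves \eqref{mixing}. Taking $x=w$ shows that $\E f(\xi_w)\to M$.

It remains to pass to the integers up to $x$. Fix a small $\delta>0$, and put $u=\log x$ and $H=\delta u$. Apply \eqref{major} to the restriction of $f$ to $x$-smooth numbers. This gives
\[
\frac{S(x)}x=\E\,f(\xi_x)W(\log\xi_x)+O(\delta^{\kappa_2}),\qquad W(v):=Z_x\int_0^\infty e^{-z}\phi_H(u-v-z)\,dz .
\]
The case $f=1$ shows that $\E\,W(\log\xi_x)=1+O(\delta^{\kappa_2})+o(1)$ as $x\to\infty$. We have $W\ll1/\delta$ and $W'\ll1/(\delta^2u)$. So for fixed $w$ we may replace $W(\log\xi_x)$ by $W(\log\xi_x^{(w)})$ in both expectations, with an error $o(1)$. We can then average over the primes up to $w$, to get
\begin{align*}
\frac{S(x)}x&=\E\,\mathcal A_wf(\xi_x)\,W(\log\xi_x^{(w)})+O(\delta^{\kappa_2})+o(1)\\
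&=M+O(\delta^{\kappa_2}+\eta_w/\delta)+o(1).
\end{align*}
Letting $x\to\infty$, then $w\to\infty$, and finally $\delta\to0$, we conclude that $f$ is good.

\begin{remark}
The same representation can be used to estimate $L(x)$. Suppose that $d=2$ and the coefficients are $\pm1$, and write $c(pp')=(-1)^{b(p,p')}$. Let $\varrho$ be the largest rank over $\mathbb F_2$ of a matrix $(b(p,p'))$ whose rows and columns are indexed by disjoint subsets of $\{p\le x:Y_p=p\}$. Choose such a matrix that is invertible of size $\varrho$, and fix all the other bits $\eps_p$. The Cauchy--Schwarz inequality and orthogonality then give $L(x)\le Z_x\,\E\,2^{-\varrho/2}$. Thus in \eqref{halasz} this rank plays the part that the pretentious distance plays in degree $1$.
\end{remark}

\section{Proof of Theorem 2: general polygons}

By randomising, we may assume that the coefficients lie in a finite subset of the unit circle. This subset lies in a group $\mu_q\times\Lambda$, where $q\ge2$ and $\Lambda$ is a free abelian subgroup of the circle of finite rank. So it is enough to prove the following statement, which we do by induction on $\ell$.

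\vspace{6pt}
\emph{Let $f_0$ have finite degree and coefficients in $\Pi_q$. Let $f_1$ have degree at most $\ell$, with coefficients $c_1(a)$ in a finite subset of $\Lambda$. Then $f=f_0f_1$ is good.}
\vspace{6pt}

The case $\ell=0$, where $f_1=1$, was proved in the last section. Suppose that $\ell\ge1$. We may again assume that $f_0$ has coefficients in $\mu_q$. Let $\mathcal H$ be the family of sets $\{p_1,\dots,p_\ell\}$ of $\ell$ distinct primes with $c_1(p_1\cdots p_\ell)\ne1$. Let $\theta(w)$ be the probability that $\{p>w:X_p\ne1\}$ contains a member of $\mathcal H$. By the zero--one law, either $\theta(w)\to0$, or $\theta(w)=1$ for all $w$.

\vspace{12pt}
Suppose first that $\theta(w)\to0$. Obtain $f_1^*$ from $f_1$ by setting $c_1(a)=1$ whenever $a$ is $w$-rough and $\omega(a)=\ell$. Then $f_1^*(n)=f_1(n)$, unless $p^2\mid n$ for some $p>w$, or $p_1\cdots p_\ell\,\|\,n$ for some member of $\mathcal H$ consisting of primes greater than $w$. The indicator function of the unexceptional $n$ has degree at most $\ell$ and coefficients $0$ and $1$, so it is good. Hence the exceptional set has density at most $\theta(w)+O(1/w)$, both in the integers and in the model. It therefore suffices to show that $f_0f_1^*$ is good for each $w$.

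Split this function according to the value $b$ of $n_w$. All but finitely many $b$ may be discarded with arbitrarily small error. The indicator of $n_w=b$ is a finite linear combination of multiplicative functions with values $0$ and $1$. The function $f_1^*(bn^{(w)})$ is a constant multiple of a function of degree at most $\ell-1$, with coefficients in a finite subset of $\Lambda$. So each piece is good, by the inductive hypothesis.

\vspace{12pt}
Now suppose that $\theta(w)=1$ for all $w$. We shall show that both limits in \eqref{wirsing} are zero. Almost surely $Y_p\in\{1,p\}$ for all large $p$, and so almost surely the set $\{p:Y_p=p\}$ contains infinitely many disjoint members of $\mathcal H$. We build a cube on which these primes are inserted and removed, while much larger primes compensate for the change of size.

Fix a large integer $w$. For the primes $p\le w$, choose disjoint sets
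\[
\mathcal Q_p=\{p':v_p<\log p'\le2v_p\}
\]
of primes greater than $w$, with every $v_p$ sufficiently large in terms of $w$. Give the primes in $\mathcal Q_p$ probabilities proportional to $1/p'$, and divide $\mathcal Q_p$ into cells of length $(\log p)/w^3$ in the variable $\log p'$. By the prime number theorem, shifting the index of the cell by $w^3$ changes its distribution by $o(1)$ in total variation as $v_p\to\infty$. We can therefore couple two primes $p',p''$, each with this distribution, so that $|\log(pp'/p'')|\le w^{-2}$ with probability at least $1-w^{-2}$.

Let $y$ be the largest prime in any $\mathcal Q_p$, and let $a_p$ be the part of $\xi_y$ composed of primes in $\mathcal Q_p$. If $a_p$ is prime, define $b_p$ so that $(a_p,b_p)$ is the coupling just described. Otherwise put $b_p=a_p$. These choices are made independently of each other and of $(Y_p)_{p\le w}$. Let $a_0$ be the part of $\xi_y$ composed of the remaining primes greater than $w$. For uniformly random $\eps$, the number
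\[
m_\eps:=a_0\prod_{p\le w}(Y_pa_p)^{\eps_p}\,b_p^{1-\eps_p}
\]
has the same distribution as $\xi_y$. Let $I$ be the set of $p\le w$ for which $Y_p=p$ and $a_p$ is prime. We condition on everything except $\eps_I=(\eps_p)_{p\in I}$. With probability at least $1-1/w$,
\begin{equation}\label{narrow}
\log m_\eps\text{ varies by at most }1/w\text{ as }\eps_I\text{ varies.}
\end{equation}

Let $r$ be $y$-rough. As a function of $\eps_I$, the factor $f_0(rm_\eps)$ lies in $\mathcal C_d(I)$, where $d$ is the degree of $f_0$. Similarly $f_1(rm_\eps)=e(P(\eps_I))$ with $P$ of degree at most $\ell$. If $\gamma_A$ is the coefficient of $A=\{p_1,\dots,p_\ell\}\subset I$ in $P$, then
\begin{equation}\label{top}
e(\gamma_A)=\prod c_1(p_1'\cdots p_\ell')^{\pm1}.
\end{equation}
Here each $p_i'$ runs over $p_i$, $a_{p_i}$ and $b_{p_i}$, and the sign changes once for each $b_{p_i}$ used. So $e(\gamma_A)$ is independent of $r$, and lies in a finite subset of $\Lambda$ that is independent of $w$.

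Fix $(Y_p)_{p\le w}$, and let $A\in\mathcal H$ be contained in $\{p\le w:Y_p=p\}$. The event $A\subset I$ has probability $\gg1$. Given this event, the pairs $(a_p,b_p)$ for $p\in A$ are independent, and each has equal marginals. Identify $\Lambda$ with a lattice and take the expectation of \eqref{top} additively. All terms cancel except $c_1(p_1\cdots p_\ell)$, which is a non-zero lattice vector. Since \eqref{top} is bounded in the lattice, it is non-trivial with probability $\gg1$. These events are independent for disjoint sets $A$. Hence the largest number of disjoint sets $A\subset I$ with $e(\gamma_A)\neq1$ tends to infinity in probability as $w\to\infty$. By Lemma 2, the random variable
\[
\beta:=\sup_{r\ y\text{-rough}}\big|\E_{\eps_I}f(rm_\eps)\big|
\]
satisfies $\E\beta\to0$ as $w\to\infty$.

For $x\ge y$ we have $|\E f(\xi_x)|\le\E\beta$, so $\E f(\xi_x)\to0$. Moreover
\[
\frac{S(x)}x=\E\,\Sigma_x(m_\eps),\qquad\Sigma_x(m):=\frac{Z_ym}x\sum_{\substack{r\le x/m\\ r\ y\text{-rough}}}f(rm).
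\]
We have $|\Sigma_x(m)|\le Z_y$. Since the $y$-rough numbers have density $1/Z_y$, we also have $\limsup_{x\to\infty}|\Sigma_x(m)|\le1$ for each $m$. For the same reason, $\limsup_{x\to\infty}|\E_{\eps_I}\Sigma_x(m_\eps)|\le\beta+O(1/w)$ whenever \eqref{narrow} holds. Fatou's lemma now gives $\limsup|S(x)|/x\le\E\beta+O(1/w)$. Letting $w\to\infty$ completes the induction.

\vspace{12pt}
We turn to the converse. Suppose that every $\zeta\in\mathcal S$ with $|\zeta|=1$ had a neighbourhood in which $|\mathrm{Im}(z\overline\zeta)|\ll1-\mathrm{Re}(z\overline\zeta)$ for $z\in\mathcal S$. Then there would be only finitely many such $\zeta$, and any sufficiently fine polygon with these among its vertices would contain $\mathcal S$. So there are $\zeta,z_1,z_2,\ldots\in\mathcal S$, with $|\zeta|=1$, such that the numbers $w_j=z_j\overline\zeta$ have non-zero imaginary parts of one sign, and
\[
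1-\mathrm{Re}\,w_j\le2^{-j}|\mathrm{Im}\,w_j| .
\]
Choose disjoint finite sets $\mathcal P_j$ of odd primes with $1\le|\mathrm{Im}\,w_j|\sum_{p\in\mathcal P_j}1/p\le2$. For $p\in\mathcal P_j$ put $c(p)=\overline\zeta$ and $c(2p)=z_j$, and let all other coefficients be $1$.

The restriction of $f$ to $n\not\equiv2\pmod4$ is multiplicative with coefficients in $\{0,1,\overline\zeta\}$, so it has a mean value. For odd $m$ we have $f(2m)=g(m)$, where $g$ is multiplicative, $g(p)=w_j$ for $p\in\mathcal P_j$, and $g=1$ at all other prime powers. Since $\sum_p(1-\mathrm{Re}\,g(p))/p$ converges, Delange's theorem \cite[Chapter III.4]{Te} gives
\begin{align*}
\frac1x\sum_{\substack{m\le x\\ m\text{ odd}}}g(m)&=\frac12\prod_{2<p\le x}\Big(1-\frac1p\Big)\sum_{k\ge0}\frac{g(p^k)}{p^k}+o(1)\\
&=C\exp\Big(i\sum_{p\le x}\frac{\mathrm{Im}\,g(p)}p\Big)+o(1)
\end{align*}
for some $C\ne0$. The last sum diverges monotonically, and its terms tend to zero. So this expression has no limit, and $f$ has no mean value. \qed

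\section{Proof of Theorem 3}

Suppose that $f\overline g$ has non-zero mean value for some $g\in\mathcal F$. By randomising, we may assume that $g$ has coefficients in $\mu_q$. Since $|g|=1$ and $g\mathcal F=\mathcal F$, we may replace $f$ by $f\overline g$. So we assume that $f$ has mean value $M\neq0$.

For each $w$-smooth $a$, the function $n\mapsto f(an^{(w)})$ is a constant multiple of a function of degree at most $d$ with coefficients in $\mu_q$. Thus $|\mathcal A_wf-M|^2$ is a uniform limit of good functions, and is itself good. By \eqref{mixing}, its mean value is at most $2\eta_w$. Since $|f|=1$, the mean square of $f-f\,\overline{\mathcal A_wf}/\overline M$ is then at most $2\eta_w/|M|^2$, which tends to zero as $w\to\infty$. Finally,
\[
f(n)\overline{\mathcal A_wf(n)}=\sum_{a,b\ w\text{-smooth}}\PP(\xi_w=a)\,\mathbf 1_{n_w=b}\,f(bn^{(w)})\overline{f(an^{(w)})}.
\]
In each term the coefficients involving $d$ primes greater than $w$ cancel, so the term is a finite linear combination of members of $\mathcal F$. The sums over $a$ and $b$ may be truncated with arbitrarily small error in mean square, and this gives the required function $G$. \qed

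\end{document}
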